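\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\la}{\vk\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\begin{document}

\title[Simultaneous ruin without the Berman condition]{Simultaneous ruin in the multivariate Gaussian risk model: uniform asymptotics without the Berman condition}
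\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
Let $\vk X=A\vk Z$, where the coordinates of $\vk Z$ are independent continuous centered Gaussian processes with stationary increments. We find the exact asymptotics of
\[
\pk{\exists_{t\in[0,T]}:\vk X(t)-\vk ct>\vk u},
\]
uniformly as $\max_iu_i\to\infty$, assuming only that the variances are non-decreasing and have a positive derivative at $T$. No condition is imposed at the origin. For fractional Brownian motions with arbitrary Hurst indices we also give explicit two-sided bounds valid for all $\vk u\in\R^d$, and we identify the power, the logarithmic factor and the constant along every ray.

\section{Introduction}

Let $Z_1,\ldots,Z_n$ be independent centered Gaussian processes, called {\it factors}, which start at zero and have continuous paths and stationary increments. Write $v_j(t)=\var Z_j(t)$ and $\vk X=A\vk Z$, where $A$ is a $d\times n$ matrix of rank $d$ with no zero column. Given $\vk c\in\R^d$ and $T>0$, we compare
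\[
p_T(\vk u):=\pk{\exists_{t\in[0,T]}:\vk X(t)-\vk ct>\vk u}
\quad\text{with}\quad
q_T(\vk u):=\pk{\vk X(T)-\vk cT>\vk u}.
\]
Bisewski, D\c{e}bicki and Kriukov \cite[Theorem 3.3]{BDK} proved that, for a fixed $\vk a\notin(-\infty,0]^d$,
\begin{equation}\label{BDK}
p_T(u\vk a)\sim\mathcal C\,q_T(u\vk a),\qquad u\to\infty,
\end{equation}
with an explicit constant $\mathcal C$. They assume that $n=d$, that each $v_j\in C^1([0,T])$ is strictly increasing with $\dot v_j(T)>0$, and that the {\it Berman condition} $v_j(t)=o(t)$, $t\downarrow0$, holds (see \cite{Ber85} for $d=1$).

Our main result, Theorem \ref{th.exact}, removes the Berman condition, the $C^1$ assumption and the restriction to rays. It states that
\[
p_T(\vk u)\sim\HH(\la(\vk u))\,q_T(\vk u)\qquad\text{uniformly as }\max_iu_i\to\infty,
\]
where $\HH$ is a Piterbarg-type functional that does not depend on $\vk c$. It follows that the Berman condition is necessary, as well as sufficient, for \eqref{BDK} to hold in all directions. For fractional Brownian factors with arbitrary Hurst indices, Theorem \ref{th.ray} evaluates $\HH$ along every ray. The answer has the form $Cu^\beta$ or $Cu^\beta/\ln u$.

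The two-dimensional Brownian case was solved in \cite{DHM}. D\c{e}bicki, Hashorva and Wang \cite{DHW} treated centered vector-valued processes whose covariance has a local power expansion, including operator fractional Brownian motion. In the Pickands regime they need a positivity condition, which here means that one of the roughest factors appears in $\ip{\la,\vk X}$. The extensions to path functionals \cite{ISN} and to affine trends \cite{EA} keep power expansions and, in that regime, a positivity condition. The infinite horizon with a common Hurst index is studied in \cite{DJN}. To our knowledge, all these asymptotics concern a fixed direction $\vk a$. The case $m=0$ of Theorem \ref{th.ray} corresponds to the regimes found there, while for $m\ge1$ the positivity condition fails and other exponents appear.

The proof of Theorem \ref{th.exact} uses no scaling limit. Near $T$ we split each factor into a local average and a remainder. A Lipschitz estimate for a Wills-type functional (Lemma \ref{lem.lip}) shows that the recentered remainder is small at all times that matter, and the local average can then be integrated out.

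Theorem \ref{th.bound} complements the asymptotics by determining $p_T(\vk u)$ up to constant factors for all $\vk u\in\R^d$ and all Hurst indices. The uniform bounds in \cite{KW,BDK,Kri} concern models in which $p_T/q_T$ is bounded.

In risk theory, $p_T(\vk u)$ is the probability that $d$ business lines with initial capitals $u_i$ and premium rates $c_i$ are all insolvent at some common time before $T$. Uniformity means that one approximation serves every allocation of a large capital. Example \ref{ex} shows that the order of $p_T/q_T$ can change abruptly with the direction, so uniformity cannot be read off from results on rays.

\section{Notation}

Vectors are bold, inequalities between them are coordinatewise, and $\vk e_i$ are the unit vectors. We write $|\cdot|$ for the Euclidean norm of a vector and for the Lebesgue measure of a set. Positive constants $c,C$ may change from line to line and never depend on $\vk u$; the same holds for the constants implicit in $\asymp$. Put
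\[
\Sigma(t)=A\diag(v_j(t))A^\top,\quad \Sigma=\Sigma(T),\quad\dot\Sigma=A\diag(\dot v_j(T))A^\top,\quad\Delta(t)=\Sigma-\Sigma(T-t).
\]
Then $\cov(\vk X(s),\vk X(t))=\frac12(\Sigma(s)+\Sigma(t)-\Sigma(|t-s|))$.

For $\vk u\in\R^d$ let $\tilde{\vk u}$ minimize $\vk x^\top\Sigma^{-1}\vk x$ over $\vk x\ge\vk u$. Set
\[
\la=\la(\vk u)=\Sigma^{-1}\tilde{\vk u},\qquad\vk g=\tilde{\vk u}-\vk u,\qquad r=|\la|.
\]
The optimality conditions are $\la,\vk g\ge\vk0$ and $\lambda_ig_i=0$ for all $i$. They give $\ip{\la,\vk u}=\la^\top\Sigma\la$, $r\asymp\max(0,u_1,\ldots,u_d)$, and $\la(u\vk a)=u\la(\vk a)$ for $u>0$.

Let $\Lambda=\diag(\la)$, let $\vk b_j$ be the $j$-th column of $\Lambda A$, and put
\[
w_j=\ip{\vk1,\vk b_j}=(A^\top\la)_j,\qquad\vk f=\tfrac12\Lambda\dot\Sigma\la,\qquad\kappa=\ip{\vk1,\vk f}=\tfrac12\la^\top\dot\Sigma\la,
\]
\begin{equation}\label{Y}
\vk Y(t)=\Lambda\big(\vk X(t)-\tfrac12\Sigma(t)\la\big)-\vk ft=\sum_j\vk b_j\big(Z_j(t)-\tfrac12w_jv_j(t)\big)-\vk ft .
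\end{equation}
For $F\subset\R^d$ and $E\subset[0,\infty)$ define
\[
\VV(F)=\int_{\R^d}e^{\ip{\vk1,\vk x}}\,\I\{\exists_{\vk y\in F}:\vk y>\vk x\}\,d\vk x,\qquad
\HH(\la;E)=\E\,\VV(\vk Y(E)).
\]

\section{Main Results}

Throughout we assume, for every $j$:
\begin{itemize}
\item[{\bf B0.}] $v_j$ is non-decreasing on $[0,T]$.
\item[{\bf BI.}] $v_j$ has a left derivative $\dot v_j(T)\in(0,\infty)$.
\end{itemize}
These conditions allow paths that are not H\"older continuous and variances that are not regularly varying. For the explicit formulas we add:
\begin{itemize}
\item[{\bf BF.}] Either $v_j(t)=o(t)$ as $t\downarrow0$, or $v_j(t)=t^{2H_j}$ with $0<H_j\le1/2$.
\end{itemize}
Factors of the second kind are called {\it rough}. Condition {\bf BF} covers all the processes in \cite[Theorem 3.3]{BDK} and fractional Brownian motions with any Hurst indices. With $t_{\la}=T/(1+|\la|^2)$, let
\[
\mathcal G(\la)=\frac1{t_{\la}}\int_0^{t_{\la}}\frac{\exp(-\la^\top\Sigma(t)\la)}{\sqrt{\det(\mathcal I_d+\Lambda\Sigma(t)\Lambda)}}\,dt .
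\]

\begin{theo}\label{th.bound}
Under {\bf B0}, {\bf BI} and {\bf BF} there is a constant $C$ such that, for all $\vk u\in\R^d$,
\[
C^{-1}\frac{q_T(\vk u)}{\mathcal G(\la(\vk u))}\le p_T(\vk u)\le C\frac{q_T(\vk u)}{\mathcal G(\la(\vk u))}.
\]
\end{theo}

For $\la\ne\vk0$ put
\[
\HH(\la)=\HH(\la;[0,\infty))=\int_{\R^d}e^{\ip{\vk1,\vk x}}\,\pk{\exists_{t\ge0}:\vk Y(t)>\vk x}d\vk x,\qquad
\mathcal C(\la)=\frac1\kappa\sum_{i=1}^d\max(f_i,0).
\]
The constant in \eqref{BDK} is $\mathcal C(\la(\vk a))$.

\begin{theo}\label{th.exact}
Under {\bf B0} and {\bf BI} we have $1\le\HH(\la)<\infty$ and, for every $\vk c\in\R^d$,
\[
\lim_{x\to\infty}\ \sup_{\vk u:\,\max_iu_i\ge x}\ \left|\frac{p_T(\vk u)}{\HH(\la(\vk u))\,q_T(\vk u)}-1\right|=0 .
\]
\end{theo}

\begin{korr}\label{cor}
Assume {\bf B0} and {\bf BI}.
\begin{itemize}
\item[(i)] If $v_j(t)=o(t)$ for all $j$, then $p_T(\vk u)\sim\mathcal C(\la(\vk u))q_T(\vk u)$ uniformly as $\max_iu_i\to\infty$. Otherwise \eqref{BDK} fails for some direction $\vk a$.
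\item[(ii)] $\sup_{\vk u\in\R^d}p_T(\vk u)/q_T(\vk u)<\infty$ if and only if $v_j(t)=O(t)$ for all $j$.
\end{itemize}
\end{korr}

\begin{remark}
For identical convex variances, \cite[Remark 3.2]{BDK} suggests that the bound $p_T(\vk u)\le q_T(\vk u)/\pk{\vk X(T)>\vk0}$ holds for every $A$. Some restriction is needed: if $d=1$, $c_1>0$ and $-c_1T<u_1<0$, the left side is $1$ and the right side is smaller.

Under the Berman condition the bound does hold, for every $A$ and $\vk c$, once $\max_iu_i$ is large. By Corollary \ref{cor} it suffices to check that $\mathcal C(\la)\pk{\vk X(T)>\vk0}\le1/2$. This is clear if $\mathcal C(\la)=1$. Otherwise let $\xi_1,\xi_2$ be the sums of $\lambda_iX_i(T)$ over $f_i>0$ and over $f_i\le0$. Then $\mathcal C(\la)=\cov(\xi_1,\xi_1+\xi_2)/\var(\xi_1+\xi_2)>1$, so $\xi_1,\xi_2$ have correlation $-\cos\alpha$ with $0<\alpha<\pi/2$. Hence $\mathcal C(\la)\le1/\sin\alpha\le\pi/(2\alpha)$, while $\pk{\vk X(T)>\vk0}\le\alpha/(2\pi)$. We do not settle whether the suggested constant works for all $\vk u$ when $\vk c=\vk0$.
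\end{remark}

Now assume {\bf BF}, fix $\vk a\notin(-\infty,0]^d$, and compute $\vk b_j,w_j,\vk f,\kappa$ from $\la=\la(\vk a)$. In the following definitions $j$ runs over the rough factors, numbered so that $H_1\le H_2\le\cdots$. Call $j$ {\it basic} if $\vk b_j\notin{\rm span}(\vk b_1,\ldots,\vk b_{j-1})$. Put
\[
H_*=\min\big(\{\tfrac12\}\cup\{H_j:w_j\ne0\}\big),\qquad
H=\max\Big\{h\in(0,H_*]:\sum_{j\text{ basic},\,H_j<h}H_j\le1\Big\},
\]
\[
K=\{j\text{ basic}:H_j<H\},\qquad m=\#K,\qquad Q=\sum_{k\in K}H_k\le1 .
\]
The space $V={\rm span}(\vk b_k:k\in K)$ contains every $\vk b_j$ with $H_j<H$ and is orthogonal to $\vk1$. Let $\mathcal K=V+(0,\infty)^d$ and
\begin{gather*}
\varrho=\lim_{t\downarrow0}t^{-Q}\Big(\det\nolimits_V\sum_{H_j<H}t^{2H_j}\vk b_j\vk b_j^\top\Big)^{1/2},\\
\vk Y^*(t)=\sum_{H_j=H}\vk b_j\big(Z_j(t)-\tfrac12w_jt^{2H}\big)-\I\{H=\tfrac12\}\vk ft,\\
\PP(L)=\E\int_{V^\perp}e^{\ip{\vk1,\vk y}}\,\mathfrak v\big(\{t\in[0,L]:\vk Y^*(t)-\vk y\in\mathcal K\}\big)\,d\vk y .
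\end{gather*}
Here $\mathfrak v(E)=|\vk Z_K(E)|$ if $Q<1$, and $\mathfrak v(E)=|E|$ if $Q=1$. For $m=0$ we read $\varrho=1$ and $\mathfrak v(E)=\I\{E\ne\emptyset\}$.

\begin{theo}\label{th.ray}
Assume {\bf B0}, {\bf BI} and {\bf BF}, and let $u\to\infty$.
\begin{itemize}
\item[(i)] If $Q<1$, then
\[
\frac{p_T(u\vk a)}{q_T(u\vk a)}\sim\mathcal C_{\vk a}\,u^{m-2+(1-Q)/H},\qquad
\mathcal C_{\vk a}=\begin{cases}\varrho\lim_{L\to\infty}\PP(L),&H=1/2,\\ \varrho\lim_{L\to\infty}\PP(L)/(\kappa L),&H<1/2,\end{cases}
\]
and $0<\mathcal C_{\vk a}<\infty$.
\item[(ii)] If $Q=1$, then, with $H_\circ=\max_{k\in K}H_k$,
\[
\frac{p_T(u\vk a)}{q_T(u\vk a)}\sim\frac{(2\pi)^{m/2}\varrho\,\nu}{\kappa\,(1/H_\circ-1/H)}\cdot\frac{u^{m-2}}{\ln u},\qquad
\nu=\int_{V^\perp\cap\mathcal K}e^{-\ip{\vk1,\vk y}}d\vk y\in(0,\infty).
\]
\end{itemize}
\end{theo}

Without rough factors, (i) is \eqref{BDK}. The proofs of Theorems \ref{th.bound} and \ref{th.ray} use the moving average representation of fractional Brownian motion, and we do not claim these two theorems for other rough processes.

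\begin{example}\label{ex}
Let $T=1$ and let the $Z_j$ be fractional Brownian motions with Hurst indices $H_j$.

$\diamond$ Take $X_1=Z_2+Z_1$ and $X_2=Z_2-Z_1$ with $H_1<1/2<H_2$. For $\vk a=(1,a)^\top$ with $a<1$, the ratio $p_T/q_T$ has order $u^{1/H_1-2}$. For $a=1$ we have $w_1=0$, $H=1/2$ and $m=1$, so that
\[
\frac{p_T(u\vk1)}{q_T(u\vk1)}\sim\Gamma(1+H_1)H_2^{-H_1}\,\E\sup_{t\in[0,1]}Z_1(t)\cdot u^{1-2H_1}.
\]
Theorem \ref{th.bound} describes the transition: for $u\ge1$ and $u_1,u_2\in[u,2u]$,
\[
p_T(\vk u)/q_T(\vk u)\asymp u^{1-2H_1}+u^{-1}|u_1-u_2|^{1/H_1-1}.
\]

$\diamond$ Let $A$ be a $4\times4$ Hadamard matrix with last column $\vk1$, and let $H_1=H_2=H_3=1/3$, $H_4>1/2$. For $\vk a=\vk1$ we get $Q=1$, $\varrho=1/8$, $\nu=1/2$ and $\kappa=H_4$. Therefore
\[
\frac{p_T(u\vk1)}{q_T(u\vk1)}\sim\frac{(2\pi)^{3/2}}{16H_4}\cdot\frac u{\ln u}.
\]
\end{example}

\section{Proofs of Main Results}

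We use the Cameron--Martin formula and the standard Gaussian inequalities (see \cite{LT}). The set function $\VV$ is monotone and subadditive, $\VV(\{\vk0\})=1$, and:
\begin{itemize}
\item[(V1)] $\VV(F+\vk y)=e^{\ip{\vk1,\vk y}}\VV(F)$;
\item[(V2)] moving each point of $F$ by at most $\ep$ changes $\ln\VV(F)$ by at most $d\ep$;
\item[(V3)] $\VV(F)\le e^d\sum_\square\sup_{\vk y\in F\cap\square}e^{\ip{\vk1,\vk y}}$, summed over the unit lattice cubes that meet $F$.
\end{itemize}
Let $\mu=e^{\ip{\vk1,\vk x}}d\vk x\otimes\mathbb P$. For $s\ge0$ and a measurable set $\mathcal A$ of paths,
\begin{equation}\label{shift}
\mu\big(\vk Y(s+\cdot)-\vk x\in\mathcal A\big)=e^{-\kappa s}\mu\big(\vk Y-\vk x\in\mathcal A\big).
\end{equation}
This is the Brown--Resnick shift identity (cf.\ \cite{KSH}). To check it, substitute $\vk x+\vk Y(s)$ for $\vk x$. The resulting weight $e^{\ip{\vk1,\vk Y(s)}}$ has mean $e^{-\kappa s}$, and tilting by it adds $\frac12(\Sigma(s+t)-\Sigma(s)-\Sigma(t))\la$ to $\vk X(s+t)-\vk X(s)$. In particular,
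\begin{equation}\label{blocks}
\HH(\la;s+E)=e^{-\kappa s}\HH(\la;E),\qquad
1\le\HH(\la;[0,s])\le\HH(\la)\le\frac{\HH(\la;[0,s])}{1-e^{-\kappa s}}<\infty .
\end{equation}
By {\bf B0} and {\bf BI}, $\kappa\asymp r^2$, $|\vk f|\le C\kappa$, and $ct\,\mathcal I_d\le\Delta(t)\le Ct\,\mathcal I_d$ on $[0,T]$.

\begin{proof}[Proof of Theorem \ref{th.bound}]
For bounded $r$, each of $p_T,q_T,\mathcal G$ lies in $[c,1]$. For large $r$, Theorem \ref{th.exact} reduces the claim to $\HH\asymp1/\mathcal G$. Delete the factors that are not rough. This changes $\HH$ by a bounded factor, by Lemma \ref{lem.del}. It also changes $\mathcal G$ by a bounded factor, because these factors add a bounded non-negative definite matrix to $\Lambda\Sigma(t)\Lambda$ for $t\le t_{\la}$. Now apply Lemma \ref{lem.order}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.exact}]
The bounds on $\HH$ are in \eqref{blocks}. Take any sequence of vectors $\vk u$ with $r\to\infty$, put $\delta=r^{-2}\ln^2r$, and split $[0,T]$ at $T-\delta$. Lemmas \ref{lem.far} and \ref{lem.near} give $p_T(\vk u)\sim\HH(\la)q_T(\vk u)$ along the sequence.
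\end{proof}

\begin{lem}\label{lem.far}
As $r\to\infty$, $\pk{\exists_{t\in[0,T-\delta]}:\vk X(t)-\vk ct>\vk u}=o(\HH(\la)q_T(\vk u))$.
\end{lem}

\begin{lem}\label{lem.near}
As $r\to\infty$, $\pk{\exists_{t\in[T-\delta,T]}:\vk X(t)-\vk ct>\vk u}\sim\HH(\la)q_T(\vk u)$.
\end{lem}

\begin{lem}\label{lem.del}
Delete some terms from the sum in \eqref{Y}, keeping $\vk f$ unchanged, and let $r\to\infty$. If the deleted factors satisfy $v_j(t)=o(t)$, then $\HH(\la)$ changes by a factor $1+o(1)$. If they satisfy $v_j(t)=O(t)$, it changes by a factor $\asymp1$.
\end{lem}

In the next two lemmas {\bf BF} holds and only the rough factors are kept in $\vk Y$ and $\Sigma(t)$, while $\vk f$ and $\kappa$ are unchanged. Let $D(t)$ be the largest absolute determinant of $d$ vectors from the family
\begin{equation}\label{family}
\{t^{H_j}\vk b_j\}_j\cup\{\vk e_1,\ldots,\vk e_d\}.
\end{equation}
Put $\chi(t)=\kappa t+\sum_jw_j^2t^{2H_j}$ and $\gamma(t)=\mu(\vk0>\vk x,\ \vk Y(t)>\vk x)$.

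\begin{lem}\label{lem.order}
For $r\ge1$:
\begin{itemize}
\item[(i)] $\gamma(t)\le Ce^{-\chi(t)/8}/D(t)$ and $\HH(\la)\ge\big(2\kappa\int_0^\infty\gamma(t)dt\big)^{-1}$;
\item[(ii)] $\HH(\la)\asymp1/\mathcal G(\la)$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem.block}
In the setting of Theorem \ref{th.ray}, let $\vk Y$ correspond to $u\la$. Put
\[
s=u^{-1/H},\qquad\ell_L=\int_0^L\I\{\vk Y(st)>\vk x\}dt,\qquad S_u=\varrho\,u^{m-Q/H}/\Gamma_u,
\]
where $\Gamma_u=1$ if $Q<1$, and $\Gamma_u=(2\pi)^{-m/2}(1/H_\circ-1/H)\ln u$ if $Q=1$. Then for every $L>0$,
\[
\lim_{u\to\infty}\frac{\mu(\ell_L>0)}{S_u}=\PP(L)<\infty,\qquad
\lim_{\eta\downarrow0}\limsup_{u\to\infty}\frac{\mu(0<\ell_L<\eta/S_u)}{S_u}=0 .
\]
\end{lem}

We derive the remaining results from these five lemmas and then prove the lemmas.

\begin{proof}[Proof of Corollary \ref{cor}]
If all factors are deleted, $\HH$ becomes the volume of the union of the boxes $\prod_i(0,e^{-f_it})$, $t\ge0$. The initial volume is $1$, and new volume is added at rate $e^{-\kappa t}\sum_i\max(-f_i,0)$. The total is $\mathcal C(\la)$. Theorem \ref{th.exact} and Lemma \ref{lem.del} now give sufficiency in (i) and (ii); recall that $q_T\ge c$ for bounded $r$.

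For necessity take a factor $j$ that violates the condition, and $i$ with $A_{ij}\ne0$. Let $\vk a=\Sigma\vk e_i$ and $\sigma^2(t)=\var X_i(t)$. Then $\la(u\vk a)=u\vk e_i$, $\mathcal C=1$ and
\[
\HH(u\vk e_i)=\E\sup_{t\ge0}e^{-\kappa t}\mathcal E(t),\qquad\mathcal E(t)=e^{uX_i(t)-u^2\sigma^2(t)/2}.
\]
If $\sigma^2(t_k)\ge ct_k$ with $t_k\downarrow0$, take $u=1/\sigma(t_k)$. Then $\HH\ge\E\max(1,e^{\mathcal N-C})>1$ with $\mathcal N$ standard normal, which proves (i).

If $\sigma^2(t_k)/t_k\to\infty$, take $u=t_k^{-1/2}$. For fixed $l$ choose $s_1,\ldots,s_l\le t_k$ with $\sigma(s_p)=p\sigma(t_k)/l$. The variables $\mathcal E(s_p)$ have mean one, and for $p\ne p'$,
\[
\E\min(\mathcal E(s_p),\mathcal E(s_{p'}))\le\E\sqrt{\mathcal E(s_p)\mathcal E(s_{p'})}\le e^{-u^2\sigma^2(t_k)/(8l^2)}\to0 .
\]
Thus $\liminf_k\HH\ge cl$ for every $l$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.ray}]
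By Theorem \ref{th.exact} and Lemma \ref{lem.del} it suffices to evaluate $\HH=\HH(u\la)$ with rough factors only. Let $\gamma,\chi,D$ correspond to $u\la$, and put $\ep=\kappa u^2s$. We claim that, for large $u$,
\begin{equation}\label{dom}
S_u\gamma(st)\le Ct^{-Q}\quad(t\le1),\qquad S_u\gamma(st)\le Ct^{-Q'}\quad(t\ge1)
\end{equation}
for some $Q'>1$. Completing $(\vk b_k)_{k\in K}$ to a basis by unit vectors gives $D(st)\ge cu^{m-Q/H}t^Q$, so Lemma \ref{lem.order}(i) gives the first bound. If $H=H_*$, the second follows from $\chi(st)\ge ct^{2H}$. If $H<H_*$, use instead all basic $j$ with $H_j\le H$. By the maximality of $H$ their indices sum to some $Q'>1$, and $D(st)\ge cu^{m-Q/H}t^{Q'}$.

If $H=1/2$, then $\ep=\kappa$, and \eqref{blocks} with Lemma \ref{lem.block} gives $\HH/S_u\to\lim_L\PP(L)<\infty$.

Let $H<1/2$, so that $\ep\to0$. The same argument gives $\limsup_u\ep\HH/S_u\le\PP(L)/L$ for every $L$. For the lower bound let $L$ be an integer. Consider the events that $\vk Y(st)>\vk x$ on a subset of $[kL,(k+1)L]$ of measure at least $\eta/S_u$, for $k\ge0$. Apply Bonferroni's inequality to them, and bound each intersection by Markov's inequality for the product of the two sojourn times. By \eqref{shift},
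\[
(1-e^{-\ep L})\HH\ge\mu(\ell_L\ge\eta/S_u)-\frac{S_u^2}{\eta^2}\int_0^\infty\min(t,L)\gamma(st)\,dt .
\]
Also by \eqref{shift},
\[
\mu(\ell_L\ge\eta/S_u)\ge\mu(\ell_L>0)-L\mu(0<\ell_1<\eta/S_u).
\]
Divide by $LS_u$ and let $u\to\infty$, then $L\to\infty$, then $\eta\downarrow0$. The integral term vanishes as $L\to\infty$, by \eqref{dom} and dominated convergence. We obtain $\liminf_u\ep\HH/S_u\ge\limsup_L\PP(L)/L$. Hence both limits exist, are finite, and coincide.

If $Q<1$, then \eqref{dom} and Lemma \ref{lem.order}(i) give $\ep\HH/S_u\ge c$, for $H=1/2$ as well. This proves (i).

If $Q=1$, then $\PP(L)=\nu\int_0^L\E e^{\ip{\vk1,\vk Y^*(t)}}dt$ by Fubini's theorem. This equals $\nu L$ for $H<1/2$ and $\nu(1-e^{-\kappa L})/\kappa$ for $H=1/2$. So $\nu<\infty$, and $\nu>0$ since $\mathcal K$ is open and contains $\vk1$. In both cases $\HH\sim\nu S_u/\ep$, which is (ii).
\end{proof}

\subsection{Proofs of Lemma \ref{lem.far} and Lemma \ref{lem.near}}

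Let $\varpi=\exp(-T\ip{\la,\vk c}-\frac12\la^\top\Sigma\la)$. For $\vk\eta\sim\mathcal N_d(-\vk cT,\Sigma')$ and $F\subset\R^d$ put
\[
J_{\Sigma'}(F)=\E\big[e^{-\ip{\la,\vk\eta}}\,\I\{\exists_{\vk y\in F}:\vk\eta+\vk y+\vk g>\vk0\}\big],\qquad J_0=J_\Sigma(\{\vk0\}).
\]
For $r\ge1$,
\begin{equation}\label{J}
q_T(\vk u)=\varpi J_0,\qquad J_0\ge cr^{-d},\qquad J_{\Sigma'}(F)\le\sup_{\vk y\in F}e^{\ip{\la,\vk y}}\le\VV(\Lambda F).
\end{equation}
The first relation follows by shifting the mean by $\Sigma\la$, the second by restricting to $\vk\eta\in(0,1/r)^d$, and the third from $\ip{\la,\vk g}=0$.

\begin{lem}\label{lem.J}
Suppose that along a sequence $r\to\infty$, $\Sigma'\to\Sigma$, and $F$ is a non-empty subset of $[-\rho,\rho]^d$ with $\rho\to0$. Then $J_{\Sigma'}(F)\sim\VV(\Lambda F)J_0$.
\end{lem}

\begin{proof}
Pass to a subsequence along which $\lambda_i\to\infty$ for $i\in I$, while for $i\notin I$ the $\lambda_i$ converge in $[0,\infty)$ and the $g_i$ converge in $[0,\infty]$. Eventually $\vk g_I=\vk0$. Replace the coordinates outside $I$ of all points of $F$ by $\pm\rho$. This bounds $J_{\Sigma'}(F)$ from above and below by $\int\psi_\pm\,d\mathfrak n$, where, with $\varphi$ the density of $\vk\eta$,
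\begin{align*}
\mathfrak n(d\vk x)&=e^{-\ip{\la_I,\vk x}}\,\I\{\exists_{\vk y\in F}:\vk x+\vk y_I>\vk0\}\,d\vk x,\qquad\vk x\in\R^I,\\
\psi_\pm(\vk x)&=\int e^{-\ip{\la_{I^c},\vk z}}\,\I\{\vk z\pm\rho\vk1+\vk g_{I^c}>\vk0\}\,\varphi(\vk x,\vk z)\,d\vk z .
\end{align*}
The functions $\psi_\pm$ are uniformly bounded. Along the subsequence they tend to a common limit $\psi^*>0$ whenever $\vk x\to\vk0$. By (V2), the mass of $\mathfrak n$ is $(1+o(1))\VV(\Lambda F)/\prod_{i\in I}\lambda_i$.

After normalization, $\mathfrak n$ concentrates at $\vk0$. Indeed, $x_i\ge-\rho$ on its support. Moreover the indicator does not depend on $x_i$ once $x_i>\rho$, so $\{x_i>\rho+\lambda_i^{-1/2}\}$ has relative mass at most $e^{-\sqrt{\lambda_i}}$. Hence $J_{\Sigma'}(F)\sim\psi^*\VV(\Lambda F)/\prod_{i\in I}\lambda_i$. The same formula applies to $J_0$.
\end{proof}

For $w'=0$ and $\phi=0$, the next lemma follows from Vitale's bound for the Wills functional \cite{Vit}.

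\begin{lem}\label{lem.lip}
Let $\xi$ be a continuous centered Gaussian process on a compact interval, let $\phi$ be a continuous function, and put
\[
\psi(w)=\ln\E\sup_t\exp\big(w\xi(t)-\tfrac12w^2\var\xi(t)+\phi(t)\big).
\]
Then $|\psi(w)-\psi(w')|\le|w-w'|\,\E\sup_t|\xi(t)|$ for all real $w,w'$.
\end{lem}

\begin{proof}
It suffices to treat a finite index set. Write $\xi(t)=\ip{\vk h_t,\vk W(1)}$ with $\vk W$ a standard Brownian motion. The function $\psi$ is continuous and even. It is non-decreasing in $|w|$, as one sees by adding a multiple of an independent copy of $\xi$ and using Jensen's inequality.

The Bou\'e--Dupuis formula (\cite{BD}, \cite[Theorem 9]{Leh}) states that, for measurable $\Phi$ bounded from below,
\[
\ln\E e^{\Phi(\vk W(1))}=\sup_{\vk\alpha}\E\Big[\Phi\Big(\vk W(1)+\int_0^1\vk\alpha_s\,ds\Big)-\frac12\int_0^1|\vk\alpha_s|^2ds\Big],
\]
the supremum being over adapted drifts of finite expected energy. Our exponent becomes bounded from below if we add one index with $\vk h=\vk0$, whose value of $\phi$ we send to $-\infty$ at the end. Writing the drift as $w\vk\alpha$, we get for $w>0$
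\[
\psi(w)=\sup_{\vk\alpha}\E\max_t\Big[w\xi(t)+\phi(t)-\frac{w^2}2\int_0^1|\vk\alpha_s-\vk h_t|^2ds\Big].
\]
The last term decreases in $w$. Hence $\psi(w')\le\psi(w)+(w'-w)\E\max_t|\xi(t)|$ for $w'>w>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.far}]
Ruin at time $t$ implies that $e^{\ip{\la,\vk X(t)-\vk ct-\vk u}}\ge1$. For large $r$,
\[
e^{\ip{\la,\vk X(t)-\vk ct-\vk u}}=\varpi\,e^{\ip{\vk1,\vk Y(t)}+\kappa t}\,e^{(T-t)\ip{\la,\vk c}-\frac12\la^\top\Delta(T-t)\la}\le\varpi\,e^{\ip{\vk1,\vk Y(t)}+\kappa t}e^{-c\kappa(T-t)}.
\]
By \eqref{blocks}, the supremum of $e^{\ip{\vk1,\vk Y(t)}+\kappa t}$ over an interval of length $1/\kappa$ has mean at most $e\HH(\la)$. Summing over such intervals bounds the probability by $C\varpi\HH(\la)e^{-c\ln^2r}$. Now use \eqref{J}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.near}]
In this proof $t\in[0,\delta]$ and $\ep=r^{-1/2}$.

{\it Step 1: splitting.} Let $\bar Z_j=\ep^{-1}\int_0^\ep Z_j(T-s)ds$ and $\zeta_j=\bar Z_j/\sqrt{\var\bar Z_j}$. By regression,
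\[
Z_j(T-t)=\beta_j(t)\zeta_j+\hat Z_j(t),
\]
where $\zeta_1,\ldots,\zeta_n,\hat Z_1,\ldots,\hat Z_n$ are independent. Put $B(t)=A\diag(\beta_j(t))$, $B=B(0)$, $\hat{\vk X}=A\hat{\vk Z}$, $\hat v_j(t)=\var\hat Z_j(t)$ and $\hat\Sigma(t)=\Sigma(T-t)-B(t)B(t)^\top$. We have
\[
2\cov(Z_j(T-t)-Z_j(T),\bar Z_j)=v_j(T-t)-v_j(T)-\frac1\ep\Big(\int_{-t}^{\ep-t}-\int_0^\ep\Big)v_j(|s|)ds=O(\delta/\ep).
\]
Consequently
\begin{equation}\label{B}
\|B(t)-B\|+\|\hat\Sigma(t)-\hat\Sigma(0)\|=O(r^{-3/2}\ln^2r),\qquad BB^\top\to\Sigma .
\end{equation}
The variable $\hat Z_j(t)$ is also the residual of $Z_j(T-t)-\bar Z_j$ after regression on $\zeta_j$. Therefore, by sample continuity,
\begin{equation}\label{small}
\E\sup_t|\hat Z_j(t)|\le2\E\sup_{s,s'\le\ep}|Z_j(s)-Z_j(s')|\to0,\qquad\hat v_j(t)\le v_j(\ep)=o(1/\ln r).
\end{equation}
For the last relation note that, by {\bf B0}, the multiples of $\ep$ in $[0,\sqrt\ep]$ are $\sqrt{v_j(\ep)}$-separated in the canonical metric. Sudakov's inequality then gives $\sqrt{v_j(\ep)\ln(1/\ep)}\le C\,\E\sup_{[0,\sqrt\ep]}Z_j\to0$.

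{\it Step 2: change of measure.} Shifting $\vk\zeta$ by $B^\top\la$ shows that the probability in the lemma equals $\varpi e^{\la^\top\hat\Sigma(0)\la/2}R$, where
\begin{gather*}
R=\E\big[e^{-\ip{\la,\vk\eta}}\,\I\{\exists_t:\vk\eta+\vk\xi(t)+\vk o(t)+\vk g>\vk0\}\big],\qquad\vk\eta=B\vk\zeta-\vk cT,\\
\vk\xi(t)=\hat{\vk X}(t)-\hat\Sigma(0)\la+(B(t)-B)B^\top\la,\qquad\vk o(t)=(B(t)-B)\vk\zeta+\vk ct .
\end{gather*}
Let $F=\vk\xi([0,\delta])$ and $\Psi=\E\sup_te^{\ip{\la,\vk\xi(t)}}\le\E\VV(\Lambda F)$. On $\{|\vk\zeta|\le r^{1/8}\}$ we have $|\vk o(t)|\le r^{-5/4}$ for large $r$. The integrand in $R$ is at most $e^{1+|\vk\zeta|}\sup_te^{\ip{\la,\vk\xi(t)}}$, also when $\vk o$ is replaced by $\pm r^{-5/4}\vk1$. Since $\vk\zeta$ and $\vk\xi$ are independent, $R$ lies between the two quantities
\begin{equation}\label{sandwich}
\E J_{BB^\top}(F\pm r^{-5/4}\vk1)+o(r^{-d}\Psi).
\end{equation}

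{\it Step 3: only points of $F$ near the origin matter.} The process $\ip{\la,\vk\xi(t)}$ equals $\sum_jw_j\hat Z_j(t)$ plus a deterministic function. Apply Lemma \ref{lem.lip} to $\hat Z_j$ at $w_j$ and $w_j+\theta$, conditionally on the other factors. This gives, for real $\theta$,
\[
\E\sup_te^{\ip{\la,\vk\xi(t)}+\theta(\hat Z_j(t)-w_j\hat v_j(t))}\le\Psi\exp\Big(|\theta|\,\E\sup_t|\hat Z_j(t)|+\tfrac12\theta^2v_j(\ep)\Big).
\]
By \eqref{B}, $|\vk\xi(t)|\le C\max_j|\hat Z_j(t)-w_j\hat v_j(t)|+o(1)$, with a deterministic $o(1)$. Take $\theta=\pm CM\ln r$ and use \eqref{small}. For every fixed $M$ we get
\[
\E\sup_{\vk y\in F}e^{\ip{\la,\vk y}}r^{M|\vk y|}\le r^{o(1)}\Psi .
\]
Let $F_\rho=\{\vk y\in F:|\vk y|>\rho\}$. By (V3) and $|\Lambda\vk y|\le r|\vk y|$,
\[
\E\VV(\Lambda F_\rho)\le Cr^d\,\E\sup_{\vk y\in F_\rho}e^{\ip{\la,\vk y}+|\vk y|}\le r^{d-(M-1)\rho+o(1)}\Psi .
\]
Thus $\E\VV(\Lambda F_\rho)=o(r^{-d}\Psi)$ for each fixed $\rho>0$, and hence also for some $\rho\to0$. By \eqref{J}, the contribution of $F_\rho$ to \eqref{sandwich} is $o(J_0\Psi)$. Lemma \ref{lem.J} applies uniformly to the sets $(F\setminus F_\rho)\pm r^{-5/4}\vk1$. Therefore $R\sim J_0\E\VV(\Lambda F)$, and the probability in the lemma is asymptotic to
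\[
q_T(\vk u)\,\tilde\HH,\qquad\text{where }\tilde\HH=e^{\la^\top\hat\Sigma(0)\la/2}\,\E\VV(\Lambda F).
\]

{\it Step 4: $\tilde\HH\sim\HH(\la)$.} By (V1),
\[
\tilde\HH=\E\big[e^{\ip{\la,\hat{\vk X}(0)}-\la^\top\hat\Sigma(0)\la/2}\,\VV\big(\Lambda(F-\vk\xi(0))\big)\big].
\]
Under this tilt, $\vk\xi(t)-\vk\xi(0)$ has the law of $\hat{\vk X}(t)-\hat{\vk X}(0)$ plus the drift
\[
\cov(\vk X(T-t)-\vk X(T),\vk X(T))\la=-\tfrac12(\Sigma(t)+\Delta(t))\la .
\]
Adding the independent term $(B(t)-B)\vk\zeta$ changes the expectation by a factor $1+o(1)$, by (V2) and \eqref{B}. The random part is then $\vk X(T-t)-\vk X(T)$, which has the law of $\vk X$. Hence $\tilde\HH\sim\E\VV(\tilde{\vk Y}([0,\delta]))$, where
\[
\tilde{\vk Y}(t)=\vk Y(t)-\tfrac12\Lambda(\Delta(t)-t\dot\Sigma)\la=\vk Y(t)+o(1)\kappa t
\]
uniformly in $t$. For every integer $L$, (V2) and \eqref{blocks} give
\[
e^{-o(1)L}(1-e^{-L})\le\frac{\E\VV(\tilde{\vk Y}([0,\delta]))}{\HH(\la)}\le e^{o(1)L}+\sum_{k\ge L}e^{o(1)(k+1)-k}.
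\]
Let $r\to\infty$ and then $L\to\infty$.
\end{proof}

\subsection{Proof of Lemma \ref{lem.del}}

By \eqref{blocks} it suffices to work on $[0,L/\kappa]$ with $L$ fixed. There the deleted part of $\vk Y$ is bounded by
\[
\Xi=C\sum_{j\text{ deleted}}\Big(r\sup_{t\le L/\kappa}|Z_j(t)|+r^2v_j(L/\kappa)\Big),
\]
which is independent of the remaining part. If $v_j(t)\le\ep t$ on this interval, the Sudakov--Fernique comparison with Brownian motion gives $r\,\E\sup|Z_j|\le C\sqrt{\ep L}$. By the Borell--TIS inequality, $\E e^{\pm d\Xi}\to1$ in the first case of the lemma, and $\E e^{\pm d\Xi}\asymp1$ in the second. Now apply (V2). \qed

\subsection{Proofs of Lemma \ref{lem.order} and Lemma \ref{lem.block}}

All factors are now rough. By \cite{MvN},
\[
Z_j(t)=\int t^{H_j-1/2}k_j(y/t)\,dW_j(y),\qquad k_j(y)={\rm const}\cdot\big((1-y)_+^{H_j-1/2}-(-y)_+^{H_j-1/2}\big),
\]
with independent two-sided Brownian motions $W_j$. For $H_j=1/2$ we read $k_j=\I_{[0,1)}$. Let $\FF_s$ be generated by the increments of the $W_j$ up to time $s$. By the strong Markov property of the $W_j$:
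\begin{itemize}
\item[(G)] For a stopping time $\tau$, on $\{\tau<t\}$ and given $\FF_\tau$, the $Z_j(t)$ are independent Gaussian variables with variances $\varsigma_j^2(t-\tau)^{2H_j}$, where $\varsigma_j>0$.
\end{itemize}
The conditional means will be controlled on average over many scales. Arguments of this kind for fractional Brownian motion appear in \cite{Tal,Pey}. For a measurable function $a$ with $0\le a(t)\le t$, define $\vk m_s(t)$ by
\[
m_{s,j}(t)=t^{-H_j}\E\big[Z_j(s+t)-Z_j(s)\,\big|\,\FF_{s+a(t)}\big].
\]

\begin{lem}\label{lem.conc}
If $0<t_0<t_1$ and $\Phi$ is $1$-Lipschitz on $L^2([t_0,t_1],dt/t)$, then
\[
\pk{|\Phi(\vk m_s)-\E\Phi(\vk m_s)|>x}\le2e^{-cx^2},
\]
where $c$ depends only on the Hurst indices.
\end{lem}

\begin{proof}
We have $|\cov(m_{s,j}(t),m_{s,j}(t'))|\le(tt')^{-1/2}\int|k_j(y/t)k_j(y/t')|dy$. The integral of this bound against $dt'/t'$ is at most $(\int|k_j(y)||y|^{-1/2}dy)^2<\infty$. By Schur's test the covariance operator of $\vk m_s$ has bounded norm, and Gaussian concentration applies.
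\end{proof}

In the next two lemmas $K$ is any set of factors, and $\Pi=\prod_{k\in K}[-\ep_k,\ep_k]$.

\begin{lem}\label{lem.rec}
Let $Q=\sum_{k\in K}H_k<1$, let $E\subset(0,\infty)$ be bounded and open, and let $\vk z\in\R^K$. Suppose that, as $u\to\infty$, all $\ep_k\to0$ and the deterministic measurable functions $\vk z_u$ converge to $\vk z$ uniformly on $E$. Put $\ell=|\Pi|^{-1}\int_E\I\{\vk Z_K(t)\in\vk z_u(t)+\Pi\}dt$. Then
\[
\lim_{\eta\downarrow0}\limsup_{u\to\infty}\pk{\vk z\in\vk Z_K(E),\ \ell<\eta}=0 .
\]
\end{lem}

\begin{proof}
Fix a large even $N$. Let $\tau$ be the first multiple $s$ of $4^{-6N}$ such that $[s,s+4^{-N}]\subset E$ and $|Z_k(s)-z_k|\le4^{-2NH_k}$ for all $k\in K$. As $Z_k$ is H\"older continuous of order $H_k/2$, the probability that $\vk z\in\vk Z_K(E)$ and $\tau=\infty$ tends to $0$ as $N\to\infty$. Take $u$ so large that $\ep_k$ and $\sup_E|z_{u,k}-z_k|$ are at most $4^{-2NH_k}$.

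Consider the $N$ scales $h=4^{-i}$, $N<i\le2N$, and set $a(t)=h$ on $(h,4h]$. For a grid point $s$, let $\ell_{s,h}$ be the contribution of $[s+2h,s+4h]$ to $\ell$. Call $h$ {\it good} for $s$ if $\int_{2h}^{4h}|\vk m_s(t)|^2dt/t\le M$. This event belongs to $\FF_{s+h}$.

The norm of $\vk m_s$ in $L^2([4^{-2N},4^{-N}],dt/t)$ has mean $O(\sqrt N)$. By Lemma \ref{lem.conc} we can choose $M$, independent of $N$, so that its square exceeds $MN/2$ with probability at most $2\cdot4^{-7N}$. So with probability $1-O(4^{-N})$, every grid point in $E$ has at least $N/2$ good scales.

On $\{\tau=s\}$ and for $t\in[2h,4h]$, the density of $\vk Z_K(s+t)$ given $\FF_{s+h}$ is at least $ch^{-Q}e^{-C|\vk m_s(t)|^2}$ on the target box, by (G). If $h$ is good, Jensen's inequality and (G) give
\[
\E[\ell_{s,h}|\FF_{s+h}]\ge ch^{1-Q},\qquad
\E[\ell_{s,h}^2|\FF_{s+h}]\le C\iint_{[2h,4h]^2}\frac{dt\,dt'}{h^Q|t-t'|^Q}\le Ch^{2-2Q}.
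\]
By the Paley--Zygmund inequality, $\ell_{s,h}\ge c4^{-2N}$ with conditional probability at least $c$. Since $\ell_{s,h}$ is $\FF_{s+4h}$-measurable, we may run through the scales in increasing order. The probability that $N/2$ good scales occur and all of them fail is at most $(1-c)^{N/2}$. Take $\eta<c4^{-2N}$ and let $N\to\infty$.
\end{proof}

For $Q=1$ we adapt the first-entrance argument known from the planar Wiener sausage (see \cite{Spi} for the Brownian result). Let $\Theta$ be a matrix with rows indexed by $K$ and columns indexed by the factors, whose $K\times K$ block is the identity. Assume that, for a fixed $C_0$ and all $k,j$,
\begin{equation}\label{crit}
|\Theta_{kj}|t^{H_j}\le C_0t^{H_k}\ \text{ for }e^{-N}\le t\le1,\qquad|\omega_j|\le C_0,\qquad\ep_k\le C_0e^{-NH_k}.
\end{equation}
Put $\vk U(t)=\Theta\,(Z_j(t)-\omega_jt^{2H_j})_j$. Let $\varphi_t$ be the density of $\Theta\vk Z(t)$, and let $\Gamma=\int_{e^{-N}}^1\varphi_t(\vk0)dt$.

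\begin{lem}\label{lem.crit}
Let $\sum_{k\in K}H_k=1$, and let $E\subset[0,\infty)$ be a finite union of compact intervals. As $N\to\infty$, uniformly under \eqref{crit}, we have $\Gamma\asymp N$ and:
\begin{itemize}
\item[(i)] $\Gamma\,\E|\vk U(E)+\Pi|\le|E|+o(1)$ and $\E|\vk U(E)+\Pi|^2\le CN^{-2}$.
\item[(ii)] Suppose that $\ep_k\ge e^{-NH_k}/C_0$ for some $k$. Let $\vk o$ be a deterministic measurable function with values in $C_0\Pi$, and put $\ell(\vk z)=|\Pi|^{-1}\int_E\I\{\vk z\in\vk U(t)+\vk o(t)+\Pi\}dt$. Then for $\eta\in(0,1)$,
\[
\Gamma\,\E|\{\vk z:\ell(\vk z)\ge\eta\Gamma\}|\ge(1-\eta)|E|-o(1).
\]
\end{itemize}
\end{lem}

\begin{proof}
Take $a\equiv0$, $t_0=e^{-N+\sqrt N}$ and $t_1=e^{-\sqrt N}$. For $t\in[e^{-N},1]$ the matrix $\Theta_t=(t^{H_j-H_k}\Theta_{kj})$ is bounded and contains an identity block. Hence $\varphi_t(\vk0)\asymp1/t$ and $\Gamma\asymp N$. By (G), the density of $\Theta(\vk Z(s+t)-\vk Z(s))$ given $\FF_s$ is
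\begin{equation}\label{dens}
\varphi_{s,t}(\vk y)=t^{-1}F_t\big((t^{-H_k}y_k)_k-\Theta_t\vk m_s(t)\big),
\end{equation}
where the Gaussian densities $F_t$ are uniformly bounded and uniformly Lipschitz. So $\int_{t_0}^{t_1}\varphi_{s,t}(\vk0)dt$ is a $C\sqrt N$-Lipschitz function of $\vk m_s$, with mean $\Gamma+O(\sqrt N)$.

Cover $E$ by $O(e^N)$ cells $I_s=[s-e^{-N},s]$, $s\in e^{-N}\mathbb N$, each meeting $E$. Let $O_s$ be the maximum over $j$ of $e^{NH_j}$ times the oscillation of $Z_j$ on $I_s$. Its law does not depend on $s$ or $N$ and has Gaussian tails. The set $B_s=\vk U(I_s)+(1+C_0)\Pi$ lies in a box centered at $\vk U(s)$ with sides $C(1+O_s)e^{-NH_k}$, so $|B_s|\le C(1+O_s)^ne^{-N}$. Call the cell {\it good} if
\[
O_s\le N\qquad\text{and}\qquad\Big|\int_{t_0}^{t_1}\varphi_{s,t}(\vk0)dt-\Gamma\Big|\le N^{2/3}.
\]
This event is in $\FF_s$. By Lemma \ref{lem.conc} it fails with probability at most $Ce^{-cN^{1/3}}$. By the Minkowski and H\"older inequalities,
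\begin{equation}\label{bad}
\Big\|\sum_{I_s\text{ not good}}|B_s|\Big\|_{L^2}=o(N^{-2}).
\end{equation}
Let $I_s$ be good, $\vk z\in B_s$ and $t\in[t_0,t_1]$. Then the $k$-th coordinate of $\vk z-\vk U(s)$ is $o(t^{H_k})$. The same holds for the increment of the drift of $\vk U$ over $[s,s+t]$, because $(s+t)^{2H_j}-s^{2H_j}\le t^{2H_j}$. So \eqref{dens} gives, for any deterministic $\vk o$ with values in $C_0\Pi$,
\begin{equation}\label{green}
|\Pi|^{-1}\,\E\Big[\int_{s+t_0}^{s+t_1}\I\{\vk z\in\vk U(t)+\vk o(t)+\Pi\}dt\,\Big|\,\FF_s\Big]=\Gamma+o(N).
\end{equation}

(i) For a good cell let $A_s$ be the part of $\vk U(I_s)+\Pi$ that is not covered by the corresponding sets of earlier good cells. For other cells let $A_s=\emptyset$. These sets are disjoint, and $A_s$ is determined by $\FF_s$. Let $E'$ be the $2t_1$-neighbourhood of $E$. The function $\vk z\mapsto|\Pi|^{-1}\int_{E'}\I\{\vk z\in\vk U(t)+\Pi\}dt$ has integral $|E'|$. Integrating \eqref{green} over the sets $A_{s'}$ therefore gives
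\[
\E\Big[\sum_{s'\ge s}|A_{s'}|\,\Big|\,\FF_s\Big]\le\frac{|E'|}{\Gamma-o(N)}=:b .
\]
Hence $\E\sum_s|A_s|\le b$, and $\E(\sum_s|A_s|)^2\le2\E\sum_s|A_s|\sum_{s'\ge s}|A_{s'}|\le2b^2$. Together with \eqref{bad} this proves (i).

(ii) Fix $\vk z$, and let $\tau$ be the time at which the running integral defining $\ell(\vk z)$ reaches $\eta\Gamma$. If $\tau<\infty$, let $I_s$ be the first cell that contains $\tau$. Then $\vk z\in B_s$. Split the time after $\tau$ at $s+t_0$ and $s+t_1$. By (G), the first and last parts contribute to $\ell(\vk z)$ a conditional mean of at most
\[
C\Big(\int_0^{2t_0}+\int_{t_1}^{1+\max E}\Big)\prod_{k\in K}\min(\ep_k^{-1},t^{-H_k})\,dt=O(\sqrt N).
\]
Here the lower bound on one $\ep_k$ makes the integral over $[0,e^{-N}]$ bounded. The middle part contributes at most $\Gamma+o(N)$ if $I_s$ is good, by \eqref{green}, and at most $CN$ in any case. Integrate over $\vk z$ and use \eqref{bad}:
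\[
|E|=\E\int\ell(\vk z)d\vk z\le\eta\Gamma\,\E|\{\ell>0\}|+(\Gamma+o(N))\,\E|\{\ell\ge\eta\Gamma\}|+o(1).
\]
By (i) for the box $(1+C_0)\Pi$, the first term on the right is at most $\eta|E|+o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.order}]
(i) We have $\gamma(t)=\E\exp(\frac12\sum_iY_i(t)-\frac12\sum_i|Y_i(t)|)$. The weight $\exp(\frac12\sum_iY_i(t))$ has mean at most $e^{-\chi(t)/8}$. After tilting by it, $\vk Y(t)$ is Gaussian with covariance $\Lambda\Sigma(t)\Lambda$. Diagonalizing this matrix gives
\[
\gamma(t)\le Ce^{-\chi(t)/8}\det(\mathcal I_d+\Lambda\Sigma(t)\Lambda)^{-1/2}.
\]
By the Cauchy--Binet formula, the determinant is $\asymp D(t)^2$. Next, let $\ell=\int_0^\infty\I\{\vk Y(t)>\vk x\}dt$. By \eqref{shift}, $\int\ell\,d\mu=1/\kappa$ and $\int\ell^2d\mu=(2/\kappa)\int_0^\infty\gamma$. The Cauchy--Schwarz inequality gives the lower bound on $\HH(\la)=\mu(\ell>0)$.

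(ii) Define $\theta$ by $\chi(\theta)=1$, and put $G=\int_0^\theta dt/D(t)$. The function $D$ is non-decreasing, and $\chi(t)\ge(t/\theta)^c$ for $t\ge\theta$. Hence $\int_0^\infty e^{-\chi/8}/D\asymp G$. Since $t_{\la}\asymp1/\kappa\ge\theta$, we also get $\mathcal G(\la)\asymp\kappa G$. By (i), $\HH(\la)\ge c/(\kappa G)$. By \eqref{blocks}, the reverse bound follows if we find $s\in(0,\theta]$ with
\begin{equation}\label{goal}
\HH(\la;[0,s])\le Cs/G .
\end{equation}

For $s\le\theta$, self-similarity lets us write, in law,
\[
\vk Y(st)=\sum_js^{H_j}\vk b_j\big(Z_j(t)-\omega_jt^{2H_j}\big)-st\vk f,\qquad\omega_j=\tfrac12w_js^{H_j},
\]
where $|\omega_j|\le\frac12$ and $s|\vk f|\le C$. With $\Xi=\max_j\sup_{[0,1]}|Z_j|$, (V3) gives
\begin{equation}\label{saus}
\VV(\vk Y([0,s]))\le Ce^{n\Xi}\,\big|\vk Y([0,s])+[-1,1]^d\big| .
\end{equation}
By Cramer's rule, every vector of \eqref{family} has coordinates in $[-1,1]$ with respect to a basis that attains $D(t)$. Using this at $t=s$, the volume in \eqref{saus} is at most $C(1+\Xi)^dD(s)$. Thus $\HH(\la;[0,s])\le CD(s)$.

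The function $\ln D$ is a maximum of a bounded number of affine functions of $\ln t$. So there is an interval $[s_1,s_2]\subset[0,\theta]$ with $\int_{s_1}^{s_2}dt/D(t)\ge cG$ on which one subfamily of \eqref{family} attains $D$. Let $K$ be the set of factors in this subfamily, $Q=\sum_{k\in K}H_k$ and $N=\ln(s_2/s_1)$. On this interval $D(t)$ is proportional to $t^Q$, and $s_1>0$ if $Q>0$, because $D\ge1$. If $Q\ne1$, or if $N$ is below a fixed threshold, then $G\le Cs/D(s)$ for $s=s_1$ or $s=s_2$, and \eqref{goal} follows.

In the remaining case take $s=s_2$, so that $G\le CNs/D(s)$, and use the maximizing basis at $s$. Let $\Theta_{kj}$ be the coordinate of $s^{H_j}\vk b_j$ along $s^{H_k}\vk b_k$. Cramer's rule at the times $st\in[s_1,s_2]$ gives the first condition in \eqref{crit}. At time $s_1$ it shows that each $\vk e_i$ has $k$-th coordinate at most $e^{-NH_k}$ in absolute value. So the volume in \eqref{saus} is at most
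\[
C(1+\Xi)^dD(s)\,|\vk U([0,1])+\Pi|,\qquad\ep_k=Ce^{-NH_k}.
\]
The Cauchy--Schwarz inequality and Lemma \ref{lem.crit}(i) give $\HH(\la;[0,s])\le CD(s)/N$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.block}]
{\it Step 1: coordinates.} For each $h<H$ consider the map $(x_j)\mapsto\sum_{H_j=h}x_j\vk b_j$, taken modulo the span of the columns with smaller Hurst index. Rotate the factors of index $h$ to an orthonormal basis adapted to its kernel. This preserves the law of $\vk Y$ and all the quantities in the lemma. Afterwards every non-basic $\vk b_j$ with $H_j<H$ is a combination of basic columns with strictly smaller index. It follows that $\varrho$ is the $m$-dimensional volume spanned by $(\vk b_k)_{k\in K}$.

Put $M_k=u^{1-H_k/H}$ and $\Pi=\prod_{k\in K}[-1/M_k,1/M_k]$. By self-similarity we may write, in law,
\[
\vk Y(st)=\sum_{k\in K}M_kU_k(t)\vk b_k+\vk Y^*_u(t),\qquad\vk U=\Theta\vk Z .
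\]
Here $\vk Y^*_u$ involves only the factors with $H_j\ge H$, and it converges to $\vk Y^*$ uniformly on $[0,L]$. The variable $\Xi=\sup_{u\ge1,\,t\le L}|\vk Y_u^*(t)|$ has all exponential moments. Outside its identity block, $\Theta_{kj}$ vanishes unless $H_k<H_j<H$, and then $\Theta_{kj}=O(M_j/M_k)\to0$.

If $Q=1$, then \eqref{crit} holds with $N=(1/H_\circ-1/H)\ln u$. Moreover $1/M_k=e^{-NH_k}$ when $H_k=H_\circ$, and $\Gamma\sim\Gamma_u$.

Substitute $\vk x=\vk y+\sum_kM_kz_k\vk b_k$ with $\vk y\in V^\perp$ and $\vk z\in\R^K$. Then
\[
e^{\ip{\vk1,\vk x}}d\vk x=S_u\Gamma_u\,e^{\ip{\vk1,\vk y}}d\vk y\,d\vk z,
\]
and the condition $\vk Y(st)>\vk x$ becomes
\begin{equation}\label{cond}
\vk v+\vk Y_u^*(t)-\vk y>\vk0,\qquad\vk v=\sum_kM_k(U_k(t)-z_k)\vk b_k\in V .
\end{equation}
The norm of a positive vector is at most the sum of its coordinates, and $\vk v$ is orthogonal to $\vk1$ and to $\vk y$. So \eqref{cond} implies
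\begin{equation}\label{slice}
\max(|\vk v|,|\vk y|)\le C\Xi-\ip{\vk1,\vk y}.
\end{equation}
Fix $\vk y$ and the factors with $H_j\ge H$, and let $\E'$ denote expectation over the other factors. Let $E$ and $\bar E$ be the sets of $t\in[0,L]$ at which $\vk Y^*(t)-\vk y$ lies in $\mathcal K$ and in its closure, respectively.

{\it Step 2: upper bound.} Let $E^+$ be a neighbourhood of $\bar E$ in $[0,L]$ that is a finite union of compact intervals. By \eqref{cond} and \eqref{slice}, for large $u$,
\[
\{\vk z:\ell_L>0\}\subset\vk U(E^+)+R\Pi,\qquad R=C(1+\Xi+|\vk y|).
\]
If $Q<1$, use that $\vk U\to\vk Z_K$ uniformly and that $\Pi$ shrinks to a point. If $Q=1$, use Lemma \ref{lem.crit}(i). Letting $E^+\downarrow\bar E$, we get in both cases
\[
\limsup_u\Gamma_u\E'|\{\vk z:\ell_L>0\}|\le\E'\mathfrak v(\bar E).
\]
Covering $R\Pi$ by translates of $\Pi$ gives $\Gamma_u\E'|\vk U([0,L])+R\Pi|\le CR^m$. By \eqref{slice}, only points with $e^{\ip{\vk1,\vk y}}\le e^{C\Xi-|\vk y|}$ contribute. This provides an integrable majorant, so we may integrate the upper limit.

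Finally, $\bar E$ is contained in the set $E$ that corresponds to $\vk y-\rho\vk1$, for every $\rho>0$. This shift multiplies the integral by $e^{d\rho}$. Letting $\rho\downarrow0$ gives $\limsup_u\mu(\ell_L>0)/S_u\le\PP(L)<\infty$.

{\it Step 3: lower bound.} Let $E^-\subset E\cap(0,L)$ be a finite union of compact intervals. For each $t\in E^-$ there is $\vk v\in V$ with $\vk v+\vk Y^*(t)-\vk y>\vk0$, and this inequality survives small perturbations. By compactness there are $\rho,C_0>0$ and step functions $\vk o_u$ with values in $C_0\Pi$ such that, for large $u$,
\[
\ell_L\ge\int_{E^-}\I\{\vk z\in\vk U(t)+\vk o_u(t)+\rho\Pi\}\,dt .
\]
Note that $|\rho\Pi|\,\Gamma_u=(2\rho)^m\varrho/S_u$. If $Q=1$, apply Lemma \ref{lem.crit}(ii). If $Q<1$ and $m\ge1$, condition on all factors outside $K$, apply Lemma \ref{lem.rec} to the interior of $E^-$, and integrate over $\vk z$. If $m=0$, simply use $\ell_L\ge|E^-|$. Letting $E^-\uparrow E\cap(0,L)$, we obtain in each case
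\[
\lim_{\eta\downarrow0}\liminf_u\Gamma_u\E'|\{\vk z:\ell_L\ge\eta/S_u\}|\ge\E'\mathfrak v(E).
\]
By Fatou's lemma and monotone convergence,
\[
\lim_{\eta\downarrow0}\liminf_u\mu(\ell_L\ge\eta/S_u)/S_u\ge\PP(L).
\]
Together with Step 2 this proves both claims.
\end{proof}

\end{document}
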